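\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{Real moments of the number of maximal independent sets and maximal matchings in series-parallel and related graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z(G)$ be the number of maximal independent sets, or of maximal matchings, of a graph $G$. Drmota, Ramos, Requil\'e and Ru\'e estimated the sum of $Z(G)$ over the $n$-vertex graphs of certain block-stable classes. We show that the sum of $Z(G)^s$ is asymptotic to $A(s)n^{-5/2}\rho(s)^{-n}n!$, with $A$ and $\rho$ analytic. In every block-stable minor-closed class that omits a planar graph, this holds for all real $s$ in the case of independent sets, and for all $s\ge0$ in the case of matchings. The latter range cannot be enlarged in general. We also obtain local limit laws for the size, both in the annealed model ($s=1$) and in the quenched model ($s=0$), which those authors left open. The proofs rest on a small subgraph across which $Z$ is exactly multiplicative.
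\end{abstract}

\section{Introduction}

Graphs in this paper are simple and have labelled vertices. An independent set or a matching is \emph{maximal} if no vertex, respectively no edge, can be added to it. We treat the two notions side by side. The word \emph{solution} means either ``maximal independent set'' throughout or ``maximal matching'' throughout, and $Z(G)$ is the number of solutions of $G$.

A class $\cG$, closed under isomorphism, is \emph{block-stable} if it contains the single edge and a graph belongs to it exactly when all its blocks do. When solutions are matchings, we always assume that $\cG$ is \emph{sparse}: for some constant $a$, every $G\in\cG$ has at most $a|G|$ edges, where $|G|$ is the number of vertices. Let $\cG_n$ consist of the graphs of $\cG$ on $\{1,\dots,n\}$, and put
\[
 g_n(s)=\sum_{G\in\cG_n}Z(G)^s .
\]
For real $s$, let $\PP_{n,s}$ be the following law. Choose $G\in\cG_n$ with probability $Z(G)^s/g_n(s)$, and then choose a uniform solution of $G$. We write $X$ for the size of this solution.

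Drmota, Ramos, Requil\'e and Ru\'e \cite{DRRR} studied the \emph{annealed} model $s=1$, in which the pair formed by the graph and the solution is uniform. Under an extended subcriticality condition they proved that $g_n(1)\sim A n^{-5/2}\rho^{-n}n!$, and that $X$ is asymptotically normal provided that its variance is linear. They checked these hypotheses for forests, cacti and series-parallel graphs. They also asked about the \emph{quenched} model $s=0$, in which the graph itself is uniform, and noted that their encoding does not reach it.

We treat all exponents together. In Subsection~\ref{ss:sub} we define what it means for $\cG$ to be \emph{subcritical at $s$}: block sizes must have exponential tails under the weights $Z^s$. At $s=0$ this is ordinary subcriticality, and at $s=1$ it is the property that the conditions of \cite{DRRR} serve to guarantee. Let $S\subseteq\mathbb R$ be the set of exponents at which $\cG$ is subcritical. Our first result is the enumeration formula.

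\begin{theorem}\label{thm:count}
Let $\cG$ be block-stable. The set $S$ is open. There are functions $A$ and $\rho$, analytic on a complex neighbourhood of $S$ and positive on $S$, such that
\begin{equation}\label{eq:main}
 g_n(s)=A(s)\,n^{-5/2}\rho(s)^{-n}\,n!\,\bigl(1+O(1/n)\bigr)
\end{equation}
locally uniformly on that neighbourhood. The function $\Lambda=-\log\rho$ satisfies $\Lambda'>0$ and $\Lambda''>0$ on $S$.
\end{theorem}

The second result gives the range in which this formula applies.

\begin{theorem}\label{thm:range}
Let $\cG$ be block-stable.
\begin{enumerate}
\item[(a)] If $\cG$ is subcritical in the usual sense, then $S$ contains a neighbourhood of $0$.
\item[(b)] Suppose that $\cG$ is minor-closed and omits some planar graph. Then $S=\mathbb R$ for independent sets, and $S\supseteq[0,\infty)$ for matchings. If the blocks have bounded maximum degree, then $S=\mathbb R$ for matchings too.
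\item[(c)] For every $s<0$ there is a class as in (b) for which, in the case of matchings, $g_n(s)$ is not asymptotic to $An^{-5/2}\rho^{-n}n!$ for any constants $A,\rho>0$.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:main} holds in the following ranges, where $s_0>0$ depends on the class.
\begin{center}
\begin{tabular}{lcc}
\toprule
Family & Independent sets & Matchings\\
\midrule
Forests, cacti & all real $s$ & all real $s$\\
Outerplanar, series-parallel, tree-width at most $t$ & all real $s$ & $s>-s_0$\\
Any subcritical class & $|s|<s_0$ & $|s|<s_0$\\
\bottomrule
\end{tabular}
\end{center}

Formula \eqref{eq:main} controls the distribution of $Z$, including its tails.

\begin{corollary}\label{cor:log}
Let $s\in S$. Under $\PP_{n,s}$, the variable $\log Z$ has mean $\Lambda'(s)n+O(1)$ and variance $\Lambda''(s)n+O(1)$, and it is asymptotically normal with error $O(n^{-1/2})$ in the Kolmogorov distance. If also $0\in S$ and $s>0$, then
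\[
 \PP_{n,0}\bigl(\log Z\ge\Lambda'(s)n\bigr)=\Theta\Bigl(n^{-1/2}e^{-n(s\Lambda'(s)-\Lambda(s)+\Lambda(0))}\Bigr).
\]
For $s<0$ the same estimate holds for the event $\log Z\le\Lambda'(s)n$.
\end{corollary}

In particular, in the classes of Theorem~\ref{thm:range}(b) the average of $Z$ is exponentially larger than its typical value, since $\Lambda(1)-\Lambda(0)>\Lambda'(0)$.

Our last result concerns the size. Let $m_G=\E[X\mid G]$, and let $\phi_v$ be the centred normal density of variance $v$.

\begin{theorem}\label{thm:size}
Let $s\in S$. There are constants $\mu>0$, $\sigma_1\ge0$ and $\sigma_2>0$ such that the following hold under $\PP_{n,s}$, with $\sigma^2=\sigma_1^2+\sigma_2^2$.
\begin{enumerate}
\item[(i)] $\E X=\mu n+O(1)$, $\Var X=\sigma^2n+O(1)$, and
\[
 \sup_{k}\Bigl|\sqrt n\,\PP(X=k)-\phi_{\sigma^2}\Bigl(\frac{k-\mu n}{\sqrt n}\Bigr)\Bigr|\to0 .
\]
\item[(ii)] $(m_G-\mu n)/\sqrt n$ converges in distribution to $N(0,\sigma_1^2)$, and
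\[
 \E\sup_{k}\Bigl|\sqrt n\,\PP(X=k\mid G)-\phi_{\sigma_2^2}\Bigl(\frac{k-m_G}{\sqrt n}\Bigr)\Bigr|\to0 .
\]
\end{enumerate}
\end{theorem}

For $s=1$, part (i) turns the central limit theorem of \cite{DRRR} into a local one and removes the assumption on the variance. For $s=0$, the theorem settles the quenched model in every subcritical class (sparse, in the case of matchings). Part (ii) then describes the solutions of a single typical graph.

Let us place these results among earlier ones. The first moment for maximal independent sets in trees goes back to Meir and Moon \cite{MM}. For conditioned Galton--Watson trees, Ralaivaosaona, \v{S}ileikis and Wagner \cite{RSW}, extending Janson \cite{J}, proved log-normal laws for the numbers of all independent sets, matchings and dominating sets. Cai and Janson \cite{CJ} obtained such a law, and the integer moments, for the number of subtrees. The special case $s=0$ of Theorem~\ref{thm:range}(b) is the subcriticality statement conjectured by Noy \cite{Noy}.

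When $s$ is a positive integer, one can decorate a graph with $s$ solutions and get a finite system of equations. This is impossible for other exponents. We use instead a short path across which $Z$ factorises exactly. To show that the pieces between such paths are small, we adapt the tree-graph inequalities of Aizenman and Newman \cite{AN} from percolation theory. The use of several solutions of the same graph is the replica idea of statistical physics.

\paragraph{Structure of the paper.}
Section~\ref{sec:prel} fixes notation and collects the tools. Section~\ref{sec:count} gives the factorisation and the resulting equations. Section~\ref{sec:asym} analyses them and proves Theorems~\ref{thm:count} and~\ref{thm:size} and Corollary~\ref{cor:log}. Section~\ref{sec:app} proves parts (a) and (b) of Theorem~\ref{thm:range}, and Section~\ref{sec:rem} lists what remains open. Part (c) is proved in the Appendix.

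\section{Preliminaries}\label{sec:prel}

\subsection{Generating functions}

We use labelled constructions and singularity analysis as in \cite{FS}. Let
\[
 C(x)=\sum_{G\in\cG\text{ connected}}Z(G)^s\frac{x^{|G|}}{|G|!}.
\]
Since $Z$ is multiplicative over components, $\sum_n g_n(s)x^n/n!=e^{C(x)}$. For real $s$, let $\rho=\rho(s)$ be the common radius of convergence of these two series. It is finite, because $\cG$ contains all trees and $0\le\log Z(G)=O(|G|)$.

The \emph{mass} of a family of connected graphs of $\cG$, possibly carrying marks, is the sum of $Z(G)^s\rho^{|G|}/|G|!$ over the family. The letter $K$ denotes constants that may depend on $\cG$ and $s$ and may change from line to line.

We shall twice use the \emph{method of majorants}. Let $F(z,v)$ be analytic at the origin, with non-negative coefficients and $F(0,0)=F_v(0,0)=0$. Let $V(z)$ have coefficients in $[0,\infty]$, with $V(0)=0$ and $V\le F(z,V)$ coefficientwise. By induction, $V$ is dominated by the analytic solution of $v=F(z,v)$. Hence $V$ has a positive radius of convergence.

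\subsection{Graph decompositions}

Let $G$ be connected and rooted at $o$. The \emph{branch} $G_v$ is the subgraph induced by the vertices $w$ such that every path from $o$ to $w$ contains $v$. In particular $v\in G_v$ and $G_o=G$. Two branches are either nested or disjoint.

Put $L(d)=2$ for independent sets and $L(d)=1+d$ for matchings. A quantity \emph{changes by a factor at most $L$} if it is multiplied by a number in $[1/L,L]$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(i)] For independent sets, $Z(G-v)\le Z(G)\le2Z(G-v)$. For matchings, $Z(H)\le Z(G)$ for every subgraph $H$ of $G$.
\item[(ii)] Deleting $d$ edges with a common end changes $Z$ by a factor at most $L(d)$. Splitting a vertex into two, one of which receives $d$ of its edges, changes $Z$ by a factor at most $L(d)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A solution of a subgraph (induced, in the case of independent sets) extends to a solution of $G$ and is the trace of any such extension. This gives the two monotonicity statements. A maximal independent set of $G$ is either one of $G-v$, or consists of $v$ and one of $G-N[v]$. This completes (i). It also gives the first claim of (ii) for independent sets, since deleting edges at $v$ does not alter $G-v$.

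Let $E'$ be a set of $d$ edges at $v$. A maximal matching of $G$ that avoids $E'$ is maximal in $G-E'$. Those that contain a given edge $vw\in E'$ number $Z(G-v-w)\le Z(G-E')$. This proves the first claim for matchings.

Finally, $G$ and the split graph differ only by an isolated vertex once the $d$ edges are deleted from both.
\end{proof}

\subsection{Asymptotics for subcritical graph classes}\label{ss:sub}

Let $\beta_k$ be the mass of the pairs $(G,b)$, where $b$ is a block of $G$ with $k$ vertices. We call $\cG$ \emph{subcritical at $s$} if $\rho(s)>0$ and
\begin{equation}\label{eq:sub}
 \sum_k\theta^k\beta_k<\infty\qquad\text{for some }\theta>1 .
\end{equation}
For $s=1$, the series in \eqref{eq:sub} is the series of decorated blocks of \cite[Section 3]{DRRR}, with $x=\theta\rho$ and with their connected series at $\rho$ substituted for the vertex variables. So $1\in S$ says that the singular point of their system is interior to the domain of convergence of the block series. That is what the proof of \cite[Lemma 6]{DRRR} derives from the extended subcriticality conditions. The case $s=0$ is discussed in Subsection~\ref{ss:zero}.

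We need the standard implicit-function schema \cite[Section VII.4]{FS}, in a form that requires positivity at one parameter value only.

\begin{lemma}\label{lem:pert}
Let $F(x,y;p)$ be analytic for $|x|<\rho'$, $|y|<\tau'$ and $p$ near $p_0$, with $F(0,y;p)=0$. Let $T(x;p)$ be the power series solution of $T=F(x,T;p)$. Assume the following at $p=p_0$. The coefficients of $F$ are non-negative, $F_{yy}\not\equiv0$, and $F(x,0)$ has two consecutive non-zero coefficients. The series $T$ has radius of convergence $\rho<\rho'$, and $\tau=T(\rho)<\tau'$.

Then there are $\delta>0$ and an analytic function $\rho(p)$, with $\rho(p_0)=\rho$, such that for $p$ near $p_0$ the function $T$ continues analytically to the disc $|x|<\rho+\delta$ slit along $\rho(p)\cdot[1,\infty)$. Its values stay in a compact subset of $|y|<\tau'$. Near $\rho$,
\[
 T=f_0(x;p)-f_1(x;p)\sqrt{1-x/\rho(p)},
\]
where $f_0,f_1$ are analytic and $f_1(\rho;p_0)>0$. Moreover $F_y=1$ at the branch point.
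\end{lemma}

\begin{proof}
First let $p=p_0$. The identity $T'=F_x+F_yT'$ gives $F_y(\rho,\tau)\le1$. Equality holds by Pringsheim's theorem and the implicit function theorem. Also $F_x$ and $F_{yy}$ are positive at $(\rho,\tau)$.

By the Weierstrass preparation theorem, the zeros of $y-F$ near $(\rho,\tau;p_0)$ are those of a quadratic in $y$ whose discriminant has a simple zero $x=\rho(p)$. This gives the local form.

For $|x|\le\rho$ with $x\ne\rho$, the two consecutive coefficients give $|T(x;p_0)|<\tau$, and hence $|F_y|<1$. The implicit function theorem therefore extends $T$ to a neighbourhood of each such point $(x;p_0)$. By compactness and local uniqueness, these extensions fit together with each other and with the local form.
\end{proof}

\section{Counting in block-stable graph classes}\label{sec:count}

\subsection{Joints and clusters}

Put $\ell=2$ for independent sets and $\ell=3$ for matchings. A \emph{joint} is a path of $\ell$ bridges whose inner vertices have degree two and whose two ends are each adjacent to a leaf. An inner vertex of a joint is not adjacent to a leaf. Consequently it lies on no other joint.

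To \emph{cut} a joint, delete its inner vertices and leave a dangling half-edge, called a \emph{port}, at each end. From now on graphs may have ports. Ports count towards degrees but are not vertices, and a vertex with a port must be adjacent to a leaf. Joints are defined as before. Conversely, two ports in different components can be \emph{glued} to form a joint.

Cutting and gluing do not change the degrees, leaves or bridges of the rest of the graph. So they neither create nor destroy other joints. A \emph{cluster} is a connected graph, possibly with ports, that has no joint. Every connected graph is thus obtained in exactly one way by gluing clusters along a tree. It belongs to $\cG$ if and only if the graphs underlying its clusters do.

Solutions of a graph with ports are defined as follows.
\begin{itemize}
\item For independent sets, ports are ignored. A port has \emph{state} $0$ if its vertex is in the set, and state $1$ otherwise.
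\item For matchings, each port is replaced by a pendant edge. The port has state $0$ if this edge is in the matching, and state $1$ otherwise.
\end{itemize}

\begin{lemma}\label{lem:prod}
Restriction is a bijection between the solutions of a graph $G$ and the tuples formed by one solution of each of its clusters. In particular
\[
 Z(G)=\prod_{Q\text{ cluster of }G}Z(Q).
\]
The size of a solution is the sum of the sizes of its restrictions, plus the number of joints whose two ports both have state $1$.
\end{lemma}

\begin{proof}
Consider independent sets, and let $u$ be an end of a joint. Every solution contains $u$ or the leaves adjacent to $u$. So $u$ is dominated inside its cluster, and the restrictions are maximal. Conversely, given solutions of the clusters, the inner vertex of a joint must be added if neither end is chosen, and cannot be added otherwise.

Now consider matchings. An end of a joint is covered by every solution, since it is adjacent to a leaf. Hence a solution remains maximal when the middle edges of the joints are deleted from the graph. Conversely, given solutions of the clusters, the middle edge of a joint must be added if neither of the other two edges is chosen, and cannot be added otherwise.
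\end{proof}

One cluster will play a special role. Let $Q_0$ have two adjacent vertices $u$ and $w$, where $u$ carries one leaf and one port, and $w$ carries two leaves. It has three maximal independent sets and five maximal matchings. In both cases, two of its solutions give the port state $1$ and have consecutive sizes. Let $q(G)$ be the number of clusters of $G$ isomorphic to $Q_0$.

\subsection{Functional equations}

Fix $r\ge0$ and parameters $p=(s,h_0,h_1,\dots,h_r)$. Give a graph $G$ with $r$ solutions $J_1,\dots,J_r$ the weight
\[
 Z(G)^{s-r}\exp\bigl(h_0q(G)+h_1|J_1|+\dots+h_r|J_r|\bigr).
\]
Each port now has a state in $\{0,1\}^r$. For two states put $e(\xi,\zeta)=\exp(\sum_{i=1}^r h_i\xi_i\zeta_i)$. By Lemma~\ref{lem:prod}, the weight of a graph is the product of the weights of its clusters and of one factor $e(\xi,\zeta)$ per joint.

A \emph{planted graph} is a connected graph with exactly one port. We use the following weighted series, all restricted to $\cG$. They are exponential in the vertices and in the non-distinguished ports.
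\begin{itemize}
\item $C(x;p)$ counts connected graphs without ports.
\item $x^{1-\ell}T_\xi(x)$ counts planted graphs whose port has state $\xi$.
\item $x^{1-\ell}\Phi_\xi(x,\mathbf y)$ counts clusters with a distinguished port of state $\xi$, where $y_\zeta$ marks the other ports of state $\zeta$.
\item $\Psi(x,\mathbf y)$ counts clusters rooted at a vertex, where $y_\zeta$ marks the ports of state $\zeta$.
\end{itemize}
The extra factor $x^{\ell-1}$ in $T_\xi$ and $\Phi_\xi$ accounts for the inner vertices of the joint to be formed at the port.

\begin{lemma}\label{lem:eq}
With $Y_\zeta=\sum_\xi e(\xi,\zeta)T_\xi$, we have
\begin{equation}\label{eq:system}
 T_\xi=\Phi_\xi(x,\mathbf Y),\qquad
 xC'(x;p)=\Psi(x,\mathbf Y)+\frac{\ell-1}{2}\,x^{1-\ell}\sum_\xi T_\xi Y_\xi .
\end{equation}
\end{lemma}

\begin{proof}
A planted graph consists of the cluster of its port, with a planted graph glued to every other port of that cluster. In a rooted graph, either the root lies in a cluster, and a planted graph is glued to each port of that cluster, or the root is one of the $\ell-1$ inner vertices of a joint between two planted graphs.
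\end{proof}

For $r=0$ and $h_0=0$ we drop the subscripts, and the first equation reads $T=\Phi(x,T)$. Stars with a port at the centre show that $\Phi(x,0)$ has consecutive non-zero coefficients. An edge with three ports at one end shows that $\Phi$ has a term in $y^2$.

\section{Asymptotic analysis. Proofs of Theorems \ref{thm:count} and \ref{thm:size}}\label{sec:asym}

The main task is to show that $\Phi$ and $\Psi$ converge beyond the singular point. In the next two lemmas $s$ is real, $r=0$ and $h_0=0$.

Let $u,v$ be vertices of a connected graph without ports. A \emph{barrier} between $u$ and $v$ is a joint such that each of its edges separates $u$ from $v$, and each of its ends is adjacent to a leaf other than $u$ and $v$. A barrier remains a joint, with the same leaves, whatever is attached at $u$ and $v$. We say that $v$ is \emph{near} $u$ if there is no barrier between them.

Let $u_j$ be the mass of the triples $(G,o,U)$, where $U$ is a set of $j$ vertices that are all near the vertex $o$.

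\begin{lemma}\label{lem:apriori}
Suppose only that $\rho(s)>0$. Then $T$ has radius of convergence $\rho$, and $\tau=T(\rho)$, $u_0$ and $u_1$ are finite.
\end{lemma}

\begin{proof}
A planted graph yields a rooted graph when its port is removed. Conversely, a rooted graph yields a planted graph when we attach a \emph{stub} to the root, that is, a new neighbour carrying a leaf and a port. Both maps are boundedly many-to-one and change $Z$ by a bounded factor. So $T$ has radius $\rho$, and $u_0\le K\tau$.

The term in $y^2$ of $\Phi$ gives $T\ge T^2/K$ on $[\rho/2,\rho)$. Hence $\tau<\infty$. The identity $T'=\Phi_x+\Phi_yT'$ gives $\Phi_y(\rho,\tau)\le1$.

Now let $v$ be near $o$, and attach a stub to each of them. Consider a joint lying between the two ports. If neither of its ends is in a stub, it is a barrier between $o$ and $v$ in the original graph, which is impossible. So at most two joints lie between the ports. Graphs with two ordered ports and $i$ joints between them are counted by $x^{1-\ell}\Phi_y(x,T)^{i+1}$. Therefore $u_1\le K\sum_{i=0}^2\Phi_y(\rho,\tau)^{i+1}<\infty$.
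\end{proof}

\begin{lemma}\label{lem:tails}
If $s\in S$, then $\Phi$ and $\Psi$ converge at $((1+\eps)\rho,(1+\eps)\tau)$ for some $\eps>0$.
\end{lemma}

\begin{proof}
Put $V(z)=\sum_{j\ge1}u_jz^j$. We claim that, coefficientwise,
\begin{equation}\label{eq:AN}
 V\le u_1\Bigl((1+z)\exp\Bigl(\sum_{d\ge1}(KV)^d\Bigr)-1-KV\Bigr).
\end{equation}

Take $(G,o,U)$ with $U\neq\emptyset$, and call the elements of $U$ marks. Let $G_v$ be the smallest branch containing $U$. In a block of $G_v$ that contains $v$, call a vertex $w\ne v$ a \emph{slot} if $G_w$ contains a mark. Call the block \emph{active} if it has a slot. Detach each active block at $v$ and at its slots, by splitting these vertices. This produces three kinds of pieces.
\begin{itemize}
\item The top piece, with the two distinguished vertices $o$ and $v$.
\item One middle piece for each active block. It consists of the block and the branches at its vertices other than $v$ and the slots.
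\item One triple $(G_w,w,U\cap G_w)$ for each slot $w$.
\end{itemize}
A barrier between $o$ and $v$ in the top piece would be a barrier between $o$ and a mark in $G$. The same is true of a barrier between $w$ and a mark in $G_w$. So the top piece is counted by $u_1$, and the triple at each slot is counted by $V$.

Let $b$ be an active block with $k$ vertices and $d$ slots. By Lemma~\ref{lem:local}, splitting one of its vertices $w$ changes $Z^s$ by a factor at most $L(\deg_b w)^{2|s|}$. The product of these $d+1$ factors is at most $K^{d+1}\theta^{k/2}$, with $\theta$ as in \eqref{eq:sub}. This is clear for independent sets. For matchings it holds because $(1+i)^{2|s|}\le K\theta^{i/(4a)}$ and the degrees in $b$ sum to at most $2ak$.

There are at most $k\binom kd\le K^{d+1}\theta^{k/2}$ choices for $v$ and the slots in $b$. By \eqref{eq:sub}, middle pieces with $d$ slots therefore contribute at most $K^d$ in total. This bound includes the splitting factors and a factor $\rho^{-d-1}$ for the duplicated vertices.

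The active blocks form a set, which gives the exponential in \eqref{eq:AN}. The factor $1+z$ records whether $v$ is a mark. If it is not, there are at least two slots, by the minimality of $G_v$. So the terms $1$ and $KV$ may be removed, and \eqref{eq:AN} follows.

By the method of majorants, $V(\eps)<\infty$ for some $\eps>0$. Together with $u_0<\infty$, this says that rooted graphs have finite mass even when each is weighted by $1+\eps$ for every vertex near the root.

Suppose that the root lies in a cluster $Q$. Every vertex of $Q$ is near the root, and so is the first inner vertex of every joint leaving $Q$. Hence $\Psi((1+\eps)\rho,(1+\eps)\tau)<\infty$. The same argument applies to a planted graph, after removing its port and rooting it at the vertex of that port. This gives the claim for $\Phi$.
\end{proof}

\begin{proposition}\label{prop:master}
Let $s_*\in S$ and $r\ge0$. There are non-vanishing analytic functions $A(p)$ and $\rho(p)$ on a complex neighbourhood of $p_0=(s_*,0,\dots,0)$, positive at $p_0$, such that uniformly on it
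\[
 \sum_{G\in\cG_n}Z(G)^se^{h_0q(G)}\prod_{i=1}^r\E[e^{h_iX}\mid G]
 =A(p)\,n^{-5/2}\rho(p)^{-n}\,n!\,\bigl(1+O(1/n)\bigr).
\]
\end{proposition}

\begin{proof}
Let $Q$ be a cluster with $d$ ports. Then $\log Z(Q)$ and the sizes of the solutions of $Q$ are $O(|Q|+d)$. So the absolute values of the weights of $Q$, summed over all $r$-tuples of solutions, total at most
\[
 Z(Q)^{s_*}e^{K\|p-p_0\|(|Q|+d)}.
\]
By Lemma~\ref{lem:tails}, the series $\Phi_\xi$ and $\Psi$ are therefore analytic and bounded for $|x|<(1+\eps/2)\rho$, $|y_\zeta|<(1+\eps/2)\tau$ and $p$ near $p_0$.

Put $y=\sum_\xi T_\xi$. The system \eqref{eq:system} gives
\[
 Y_\zeta=y+\sum_\xi\bigl(e(\xi,\zeta)-1\bigr)\Phi_\xi(x,\mathbf Y).
\]
The coefficients $e(\xi,\zeta)-1$ vanish at $p_0$. So for $|x|<(1+\eps/4)\rho$, $|y|<(1+\eps/4)\tau$ and $p$ close enough to $p_0$, the contraction principle determines $\mathbf Y$ as an analytic function of $(x,y;p)$. We are left with the single equation
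\[
 y=F(x,y;p):=\sum_\xi\Phi_\xi\bigl(x,\mathbf Y(x,y;p)\bigr).
\]
Here $F(x,y;p_0)=\Phi(x,y)$, so Lemma~\ref{lem:pert} applies.

By \eqref{eq:system}, $xC'(x;p)$ is an analytic function of $(x,y;p)$. At $p_0$ its derivative in $y$ is positive at $(\rho,\tau)$. Hence $xC'$ continues to the same slit disc as $y$, and has a local form of the same kind. Integrating and then exponentiating gives
\[
 e^{C(x;p)}=f_2(x;p)+f_3(x;p)\bigl(1-x/\rho(p)\bigr)^{3/2},
\]
with $f_2,f_3$ analytic and $f_3(\rho;p_0)>0$. The sum in the statement is $n!\,[x^n]e^{C(x;p)}$, and uniform singularity analysis \cite[Chapter VI]{FS} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Take $r=0$ and $h_0=0$ in Proposition~\ref{prop:master}. The functions obtained around different points of $S$ agree on real overlaps, so they fit together. This gives \eqref{eq:main}.

For real $s$ near $s_*$, the series $\Psi$ still converges at $(\theta\rho(s),\tau(s))$ for some $\theta>1$. A block with at least three vertices lies in a cluster $Q$, and $Q$ has fewer than $|Q|$ blocks. Hence $\sum_{k\ge3}\theta^k\beta_k\le\Psi(\theta\rho(s),\tau(s))$. Also $\beta_2\le u_0$. So $S$ is open.

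For a labelled cluster $Q$ with a distinguished port and $d$ other ports, put $\|Q\|=|Q|+\ell-1$ and
\[
 \pi(Q)=\frac{Z(Q)^s\rho^{\|Q\|}\tau^{d-1}}{|Q|!\,d!}.
\]
The equations $\Phi=\tau$ and $\Phi_y=1$ at the branch point say that $\sum\pi(Q)=1$ and $\sum(d-1)\pi(Q)=0$. Differentiate the first identity twice in $s$ and use the second. With
\[
 \lambda(Q)=\log Z(Q)-\Lambda'\|Q\|+(d-1)(\log\tau)',
\]
we obtain
\begin{equation}\label{eq:deriv}
 \Lambda'=\frac{\sum\pi(Q)\log Z(Q)}{\sum\pi(Q)\|Q\|},\qquad
 \Lambda''=\frac{\sum\pi(Q)\lambda(Q)^2}{\sum\pi(Q)\|Q\|}.
\end{equation}
Thus $\Lambda'>0$. If $\Lambda''$ vanished, then $\log Z(Q)$ would be an affine function of $|Q|$ with positive slope on clusters with one port. But a star with $k$ leaves and a port at its centre has $2$ maximal independent sets and $k+1$ maximal matchings.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
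Under $\PP_{n,s}$ we have $\E e^{z\log Z}=g_n(s+z)/g_n(s)$. By \eqref{eq:main}, this has the form $e^{nU(z)+W(z)}(1+O(1/n))$ uniformly near $z=0$, with $U,W$ analytic and $U''(0)>0$. Hwang's quasi-powers theorem \cite{H} states that the mean is then $U'(0)n+O(1)$, the variance is $U''(0)n+O(1)$, and the normal approximation holds with error $O(n^{-1/2})$.

For the tail, let $s>0$ and put $D=\log Z-\Lambda'(s)n$. Then
\[
 \PP_{n,0}(D\ge0)=\frac{g_n(s)}{g_n(0)}\,e^{-s\Lambda'(s)n}\,\E_{n,s}\bigl[e^{-sD}\mathbf 1_{D\ge0}\bigr].
\]
Fix a large constant $K$. By the normal approximation, $\PP_{n,s}(jK\le D<(j+1)K)$ is $O(n^{-1/2})$ uniformly in $j$, and is $\Theta(n^{-1/2})$ for $j=0$. So the last expectation is $\Theta(n^{-1/2})$. The case $s<0$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Let $X_1,X_2,\dots$ be the sizes of solutions of $G$ that are uniform and independent given $G$. Proposition~\ref{prop:master} gives their joint moment generating function. Differentiating it at the origin by Cauchy's formula yields constants such that
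\[
 \E X=\mu n+O(1),\qquad \operatorname{Cov}(X_1,X_2)=\Var m_G=\sigma_1^2n+O(1),\qquad
 \E\Var[X\mid G]=\sigma_2^2n+O(1).
\]
Put $\varphi(t)=\E[e^{it(X-\mu n)/\sqrt n}\mid G]$. Taking $h_j=it_j/\sqrt n$ in the proposition gives, for every $r$,
\begin{equation}\label{eq:replica}
 \E\prod_{j=1}^r\varphi(t_j)\to\exp\Bigl(-\frac{\sigma_1^2}{2}\Bigl(\sum_j t_j\Bigr)^2-\frac{\sigma_2^2}{2}\sum_j t_j^2\Bigr).
\end{equation}

In the same way, $\E q(G)=\kappa n+O(1)$ and $\Var q(G)=O(n)$. The computation that gave \eqref{eq:deriv}, applied to $h_0$, shows that $\kappa>0$. By Chebyshev's inequality,
\begin{equation}\label{eq:q}
 \PP\bigl(q(G)<\kappa n/2\bigr)=O(1/n).
\end{equation}

Given $G$, the solutions of the clusters are independent and uniform, by Lemma~\ref{lem:prod}. Since $Q_0$ has a single port, we can select at least $q(G)/2$ copies of it, no two of which are glued to each other. Condition on the solutions of all other clusters. Then $X$ is a constant plus one independent summand for each selected copy. Each summand takes two consecutive values, each with probability at least $1/5$. Hence, for an absolute constant $c>0$,
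\begin{equation}\label{eq:smooth}
 \Var[X\mid G]\ge c\,q(G),\qquad \bigl|\E[e^{itX}\mid G]\bigr|\le e^{-ct^2q(G)}\quad(|t|\le\pi).
\end{equation}
So $\sigma_2>0$. Also $\mu>0$, because $X\ge q(G)$.

Next fix $t$ and an integer $k\ge1$, and let $\gamma=e^{-\sigma_2^2t^2(1-1/k)/2}$. Expanding the square and using \eqref{eq:replica}, we find that
\[
 \E\bigl|\varphi(t)-\gamma\,\varphi(t/k)^k\bigr|^2\to
 e^{-\sigma_2^2t^2}-2\gamma e^{-\sigma_2^2t^2(1+1/k)/2}+\gamma^2e^{-\sigma_2^2t^2/k}=0 .
\]
By Taylor's formula,
\[
 \bigl|\varphi(t/k)^k-e^{it(m_G-\mu n)/\sqrt n}\bigr|\le \frac{t^2\Var[X\mid G]}{2kn},
\]
and the right-hand side has expectation $O(1/k)$. Letting $n\to\infty$ and then $k\to\infty$, we get
\begin{equation}\label{eq:cond}
 \E\bigl[e^{it(X-m_G)/\sqrt n}\bigm|G\bigr]\to e^{-\sigma_2^2t^2/2}\qquad\text{in }L^1 .
\end{equation}
Together with the case $r=1$ of \eqref{eq:replica}, this gives the limit law of $m_G$.

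It remains to apply Fourier inversion. The supremum in (ii) is at most
\[
 \frac1{2\pi}\int_{\mathbb R}\Bigl|\mathbf 1_{|t|\le\pi\sqrt n}\,\E\bigl[e^{it(X-m_G)/\sqrt n}\bigm|G\bigr]-e^{-\sigma_2^2t^2/2}\Bigr|\,dt .
\]
This is always $O(\sqrt n)$, so the event in \eqref{eq:q} contributes $o(1)$ to its expectation. Off that event, \eqref{eq:smooth} provides an integrable bound, and \eqref{eq:cond} with dominated convergence proves (ii). The same argument with $\E\varphi(t)$ proves (i).
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Subcritical classes}\label{ss:zero}

Let $B(x)$ be the unweighted exponential generating function of the blocks, and let $\eta>0$ be its radius of convergence. The usual definition of subcriticality is $\eta B''(\eta)>1$. It implies that $\rho>0$ and that $\tau_0=\rho C'(\rho)$ is smaller than $\eta$ \cite{DFKKR}. For $s=0$ we have $\sum_k\theta^k\beta_k=B(\theta\tau_0)$. Hence $0\in S$, and Theorem~\ref{thm:range}(a) follows because $S$ is open.

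\subsection{Minor-closed classes that omit a planar graph}

We now prove Theorem~\ref{thm:range}(b). By the grid theorem \cite{RS}, the graphs of $\cG$ have tree-width at most some $t$. So $\cG$ is sparse, and $|\cG_n|\le(t2^tn)^n$ by \cite{BNS}. In particular $\rho(s)>0$ for every real $s$.

A graph $b$ of tree-width at most $t$ has a tree decomposition whose bags have at most $t+1$ vertices and are the maximal cliques of a minimal triangulation. By Bouchitt\'e and Todinca \cite{BT}, each such bag $\Omega$ has the following two properties.
\begin{enumerate}
\item[(P1)] Every component $R$ of $b-\Omega$ satisfies $N(R)\ne\Omega$.
\item[(P2)] Any two non-adjacent vertices of $\Omega$ both lie in $N(R)$ for some component $R$ of $b-\Omega$.
\end{enumerate}

Let $w_j=\sum_kk\binom kj\beta_k$. This is the mass of the tuples $(G,b,o,U)$, where $b$ is a block of $G$, $o$ is a vertex of $b$, and $U$ is a set of $j$ marks in $b$. Two vertices of a block are near each other, because at most one bridge separates them. So Lemma~\ref{lem:apriori} gives
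\[
 w_0\le w_1\le2\sum_kk(k-1)\beta_k\le2u_1<\infty .
\]
To prove \eqref{eq:sub}, it suffices to show that $W(z)=\sum_{j\ge1}w_jz^j$ has a positive radius of convergence. Take a tuple with $U\ne\emptyset$. The graph $G$ consists of $b$ with a rooted graph hanging at each vertex.

\paragraph{Choice of a bag.}
Root a decomposition of $b$ as above at a bag containing $o$. For each mark, take the highest node whose bag contains it. Let $\Omega$ be the bag at the lowest common ancestor of these nodes. Then no component of $b-\Omega$ contains all the marks, and the component containing $o$, if there is one, contains no mark.

Arrange the components into groups as follows. The component containing $o$ forms a group by itself. So does one component containing a mark, if there is one. The other components are grouped according to their neighbourhoods. No group contains all the marks. Apart from the group of $o$, there are at most $M=2^{t+1}+1$ groups.

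\paragraph{The pieces.}
Let $R$ be the union of a group, and let $N=N(R)$. Form $b_R$ from $b[R\cup N]$ by adding a vertex $o_R$ whose neighbourhood is $N$.

We claim that $b_R$ is a minor of $b$. Let $R^*$ be the union of $\Omega\setminus N$ and of all components that have a neighbour in $\Omega\setminus N$. It is disjoint from $R\cup N$, and it is non-empty by (P1). By (P2), it is connected and every vertex of $N$ has a neighbour in it. Contracting $R^*$ proves the claim.

Moreover $b_R$ is $2$-connected. Indeed, $|N|\ge2$ because $N$ separates $R$ from $R^*$ in $b$. The graph $b_R-o_R$ is connected, since every component in the group has neighbourhood $N$. If any other vertex is deleted, each remaining vertex of $R$ still has a path to $N$, because $b$ is $2$-connected, and hence a path to $o_R$.

Let $G_R\in\cG$ consist of $b_R$ together with the rooted graphs hanging at the vertices of $R$. The \emph{pieces} of $G$ are the graphs $G_R$ and the rooted graphs hanging at the vertices of $\Omega$.

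\paragraph{Comparison of weights.}
In each case of the theorem we have
\begin{equation}\label{eq:pieces}
 Z(G)^s\le K\prod_{H\text{ a piece}}Z(H)^s .
\end{equation}
For independent sets, delete $\Omega$ from $G$, and delete its copies and the vertices $o_R$ from the pieces. The resulting graphs coincide, so Lemma~\ref{lem:local}(i) gives \eqref{eq:pieces} for all real $s$.

For matchings with blocks of bounded degree, delete instead the edges of $b$ and of the blocks $b_R$ at these vertices. There are boundedly many such edges, and Lemma~\ref{lem:local}(ii) applies.

Finally consider matchings in general, with $s\ge0$. For a maximal matching of $G$, record its edges inside $\Omega$. For each other covered vertex of $\Omega$, record the piece that contains the edge covering it. There are boundedly many records. From each piece, remove $o_R$ (if present), the edges inside $\Omega$, and the vertices of $\Omega$ covered by an edge that is not among the remaining edges of that piece. The resulting subgraph depends only on the record, and the matching restricts to a maximal matching of it. Lemma~\ref{lem:local}(i) now gives $Z(G)\le K\prod Z(H)$.

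\paragraph{Counting.}
The copy of $N(R)$ in $G_R$ is the neighbourhood of $o_R$. So the original tuple can be rebuilt in boundedly many ways from the pieces, rooted at the vertices $o_R$ and carrying the marks and $o$.

The piece of the group containing $o$ is counted by $w_1$, with $o$ as its only mark. The piece of any other group is counted by $w_0$ if it has no mark, and by $W$ otherwise. The pieces hanging at $\Omega$ are counted by $u_0$. Since no group contains all the marks, \eqref{eq:pieces} gives
\[
 W\le K\bigl((1+z)^{t+1}(1+W)^M-1-MW\bigr)
\]
coefficientwise. The method of majorants completes the proof.\qed

\subsection{Forests, cacti and series-parallel graphs}

These three classes are defined by excluding $K_3$, $K_4$ minus an edge, and $K_4$ as a minor. They are block-stable and omit a planar graph, as do the outerplanar graphs and the graphs of tree-width at most $t$. The blocks of forests and cacti have maximum degree at most two. Theorem~\ref{thm:range}(b), together with the openness of $S$, therefore gives the first two rows of the table in the Introduction.

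\section{Remarks and further research}\label{sec:rem}

Ordinary subcriticality alone does not imply the annealed formula. Take as blocks the edge and the complete multipartite graphs with $k\ge2$ parts of size three. Then $B(x)=x^2/2+\sum_{k\ge2}(x^3/6)^k/k!$ is entire, so the class is subcritical, although it is not sparse. For even $k$, each such block has at least $(3k/2)!$ perfect matchings. Hence $g_{3k}(1)/(3k)!\ge(3k/2)!/(6^kk!)$, which grows faster than any exponential.

Several questions remain. We have not decided whether $S=\mathbb R$ for matchings in outerplanar or series-parallel graphs. We have not evaluated the quenched constants numerically, although \eqref{eq:deriv} expresses $\Lambda'(0)$ and $\Lambda''(0)$ by exponentially convergent series. Finally, our results do not cover planar graphs, which were also proposed in \cite{DRRR}. A random planar graph has a giant block, and joints do not cut it.

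\begin{thebibliography}{99}
\bibitem{AN} M. Aizenman and C. M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36 (1984), 107--143.
\bibitem{BNS} J. Baste, M. Noy and I. Sau. On the number of labeled graphs of bounded treewidth. \emph{European J. Combin.} 71 (2018), 12--21.
\bibitem{BT} V. Bouchitt\'e and I. Todinca. Treewidth and minimum fill-in: grouping the minimal separators. \emph{SIAM J. Comput.} 31 (2001), 212--232.
\bibitem{CJ} X. S. Cai and S. Janson. Non-fringe subtrees in conditioned Galton--Watson trees. arXiv:1803.02230.
\bibitem{DFKKR} M. Drmota, \'E. Fusy, M. Kang, V. Kraus and J. Ru\'e. Asymptotic study of subcritical graph classes. \emph{SIAM J. Discrete Math.} 25 (2011), 1615--1651.
\bibitem{DRRR} M. Drmota, L. Ramos, C. Requil\'e and J. Ru\'e. Maximal independent sets and maximal matchings in series-parallel and related graph classes. arXiv:1904.10244.
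\bibitem{FS} P. Flajolet and R. Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.
\bibitem{GW} A. Georgakopoulos and S. Wagner. Subcritical graph classes containing all planar graphs. arXiv:1701.00973.
\bibitem{H} H.-K. Hwang. On convergence rates in the central limit theorems for combinatorial structures. \emph{European J. Combin.} 19 (1998), 329--343.
\bibitem{J} S. Janson. Asymptotic normality of fringe subtrees and additive functionals in conditioned Galton--Watson trees. \emph{Random Structures Algorithms} 48 (2016), 57--101.
\bibitem{MM} A. Meir and J. W. Moon. On maximal independent sets of nodes in trees. \emph{J. Graph Theory} 12 (1988), 265--283.
\bibitem{Noy} M. Noy. Random planar graphs and beyond. \emph{Proceedings of the ICM}, Seoul, 2014.
\bibitem{RSW} D. Ralaivaosaona, M. \v{S}ileikis and S. Wagner. A central limit theorem for almost local additive tree functionals. arXiv:1810.00467.
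\bibitem{RS} N. Robertson and P. D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41 (1986), 92--114.
\end{thebibliography}

\appendix
\section{Appendix: Negative moments for maximal matchings}

We prove Theorem~\ref{thm:range}(c). Fix $s=-\alpha<0$ and let $t$ be large. Let $\cG$ consist of the graphs in which every block becomes a forest after deleting at most $t$ vertices. Blocks of this kind were used by Georgakopoulos and Wagner \cite{GW} for a different purpose. The class is block-stable and minor-closed, and has tree-width at most $t+1$.

We show that $C''(\rho)<\infty$. Then $\sum_n n^2g_n(s)\rho^n/n!$ converges, which rules out an estimate of the form \eqref{eq:main}.

Below, $K$ and the implied constants depend only on $\alpha$. Write $\omega=Z^s$. We have $\omega\le1$, and by Lemma~\ref{lem:local} adding edges can only decrease $\omega$. The bound of \cite{BNS} gives $\rho\ge1/(Kt2^t)$. Since $G\in\cG$ has at most $(t+1)|G|$ edges, rooted graphs weighted by their root degree have mass at most $2(t+1)u_0$.

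\paragraph{Sprouts.}
A \emph{sprout} is a rooted tree in which every vertex carries a \emph{code}, which is a subset of $\{1,\dots,t\}$, and has a rooted graph of $\cG$ hanging at it. Childless vertices must have non-empty codes. The weight of a sprout is the value of $\omega$ on its underlying graph. Let $P(x)$ be the generating function of sprouts.

Add vertices $a_1,\dots,a_t$ to a sprout with $n$ vertices, and join them to the tree according to the codes. The result is in $\cG$, and $Z$ grows by a factor at most $(1+n)^t$. The sprout is determined by the result, the vertices $a_i$ and the root, since its tree is the union of the paths from the root to the vertices with non-empty codes. Hence $P(x)<\infty$ for $x<\rho$.

Joining two sprouts to a new root gives $P\ge2^txP^2/K$. So $P(\rho)\le Kt$. Sprouts whose tree is a single vertex give $(2^t-1)u_0\le P(\rho)$. Therefore
\begin{equation}\label{eq:u0}
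 \frac1{Kt2^t}\le\rho\le u_0\le\frac{Kt}{2^t}.
\end{equation}

\paragraph{The mass of the blocks.}
For $k\le t$ we have $\beta_k\le2^{\binom k2}u_0^k$.

Now let $(G,b)$ have $|b|=t+m$ with $m\ge1$. Choose vertices $a_1,\dots,a_t$ of $b$ whose deletion leaves a forest, and root each tree of the forest. As $b$ has minimum degree at least two, the pair is encoded by a graph on the $a_i$, the rooted graphs hanging at the $a_i$, and a set of sprouts with $m$ tree vertices in total. The weight $\omega(G)$ is at most the product of the weights of these rooted graphs and sprouts. All sets of sprouts together have mass $e^{P(\rho)}\le e^{Kt}$.

Call a tree vertex \emph{heavy} if it has degree more than $t^4$ in the graph hanging at it. By \eqref{eq:u0}, rooted graphs with such a root degree have mass at most $2(t+1)u_0/t^4\le K\rho/t$. Call a tree vertex \emph{light} if it is not heavy and has degree less than $8$ in the forest. There are three cases.

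\emph{Case 1: at least $m/4$ vertices are heavy.} Detach the graphs hanging at them. By Lemma~\ref{lem:local}, this changes $\omega$ by a factor at most $\prod_v(1+\deg v)^{2\alpha}\le9^{\alpha m}$, where degrees are taken in the forest. For large $t$, these sets of sprouts therefore have mass at most
\[
 2^m9^{\alpha m}(K/t)^{m/4}e^{P(\rho)}\le2^{-m}e^{P(\rho)}.
\]

In the remaining cases at least $m/2$ vertices are light.

\emph{Case 2: some $a_i$ has fewer than $m/8$ light neighbours.} Fix everything except the codes, which do not affect the weight of a sprout. Uniform admissible codes are independent, and each contains $i$ with probability at least $1/2$. By the Chernoff bound, this case concerns at most a fraction $te^{-m/32}$ of the assignments of codes.

\emph{Case 3: every $a_i$ has at least $m/8$ light neighbours.} Start from the disjoint union of the sprouts and of the graphs hanging at the $a_i$. Let $d_i$ be the degree of $a_i$ in this union. Add the edges from $a_i$ to its light neighbours, for one $i$ at a time. If $H$ is the graph before such a step, then by Lemma~\ref{lem:local} the number of maximal matchings after it is at least
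\[
 \sum_{v\text{ light neighbour of }a_i}Z(H-a_i-v)\ge\frac{m\,Z(H)}{8(1+d_i)(t^4+t+8)} .
\]
It is also at least $Z(H)$. So, with $\alpha'=\min(\alpha,1)$, the step multiplies $\omega$ by at most $(1+d_i)(t^5/m)^{\alpha'}$. Adding the remaining edges of $G$ only decreases $\omega$.

Summing the three cases gives
\[
 \beta_{t+m}\le2^{\binom t2}e^{Kt}\bigl((2t+3)u_0\bigr)^t\Bigl(2^{-m}+te^{-m/32}+(t^5/m)^{\alpha't}\Bigr).
\]
By \eqref{eq:u0}, for large $t$ the terms with $k>t$ contribute at most $2^{-t^2/2+O(t\log t)}$ to the sum
\[
 \Sigma=\sum_{k\ge2}k^{2+4\alpha}\beta_k .
\]
The terms with $k\le t$ contribute at most $t^{O(1)}4^{-t}$. Hence $\Sigma\le t^{O(1)}4^{-t}$.

\paragraph{Conclusion.}
In a connected graph, two distinguished vertices are linked by a chain of $j\ge0$ blocks. Detach each block of the chain at its two chain vertices. For a block with $k$ vertices this changes $\omega$ by a factor at most $k^{4\alpha}$. What remains is $j+1$ rooted graphs and $j$ graphs with a distinguished block and two distinguished vertices in it. The mass of doubly rooted graphs is therefore at most
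\[
 u_0\sum_{j\ge0}\bigl(u_0\rho^{-2}\Sigma\bigr)^j .
\]
By \eqref{eq:u0}, the ratio of this series is at most $t^{O(1)}2^{-t}$, which is less than $1$ for large $t$. So $C''(\rho)<\infty$.\qed

\end{document}
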